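\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The Hele-Shaw problem with a mushy region:\\
Sobolev regularity, rectifiability, and\\
persistent singularities of the free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Hele-Shaw problem with continuous nondegenerate initial data, we
prove that the arrival time belongs to $W^{1,q}_{loc}$ for every finite
$q$, through all changes of topology. At almost every time the whole free
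boundary is therefore rectifiable with finite area, and its singular set
has dimension at most $n-2$. These conclusions are sharp in every
dimension $n\ge2$. In particular, singular points can be present
throughout an interval of time, even in the plane. For merely measurable
data the free boundary can have dimension greater than $n-1$ throughout
an interval of time.
\end{abstract}

\section{Introduction}

Let $D\subset\R^n$, $n\ge 2$, be a bounded open set with $C^{2,\alpha}$
boundary, and let $U:=\R^n\setminus\overline D$. Fluid is injected through
$\partial D$ at a pressure $0<p\in C^{2,\alpha}(\partial D)$ into a medium
which is already filled to a fraction $u_I$. Here $0\le u_I\le1$ has
compact support, and we write $f:=1-u_I$. The classical problem asks for a
pressure $V$ and a diffusive region $A(t)$, with free boundary
$FB(t):=\partial A(t)\setminus\partial D$, such that
\begin{equation}\label{classical}
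\begin{array}{ll}
\Delta V=0 & \text{in } A(t),\\
V=p & \text{on } \partial D,\\
V=0,\quad |\nabla V|=f\cdot(\text{normal speed}) & \text{on } FB(t).
\end{array}
\end{equation}
The symbols $\nabla$ and $\Delta$ always refer to the space variables.

Blank, Korten and Moore \cite{BKM} obtained the weak solution as the limit,
for $m\to\infty$, of the temperatures in the Stefan problems
$u_t=m\Delta(u-1)_+$. They showed that $W(x,t):=\int_0^tV(x,s)\,ds$ is the
solution with bounded support of the obstacle problem
\begin{equation}\label{obstacle}
W\ge0,\qquad \Delta W=f\chi_{\{W>0\}}\ \text{ in } U,\qquad
W=tp\ \text{ on }\partial D,
\end{equation}
and that $A(t)=\{W(\cdot,t)>0\}$. The data are called \emph{nondegenerate}
if $u_I\le\lambda<1$. A point of $FB(t)$ is \emph{regular} if $A(t)$ has
density $1/2$ there, and the other points form the \emph{singular set}
$\Sigma(t)$. Their main regularity theorem rests on the work of Caffarelli
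\cite{C3} and Blank \cite{Bl}. We will use it in the following form.

\begin{theorem}[{\cite[Sections 6 and 7]{BKM}}]\label{thmBKM}
Let $u_I$ be continuous and nondegenerate, and let $K\subset U$ be compact.
There are $r_K>0$ and a modulus of continuity $\sigma$ such that, whenever
$t>0$, $x\in\Sigma(t)\cap K$ and $r\le r_K$, the set
$B_r(x)\setminus A(t)$ lies between two parallel hyperplanes at distance
$r\sigma(r)$.
\end{theorem}

They also showed that $FB(t)$ is Reifenberg vanishing near its regular
points. Neither statement controls its area or compares different times,
and rectifiability and space-time regularity are left in \cite{BKM} for
later study. Both questions concern the \emph{arrival time}
\[
T(x):=\sup\{t\ge0: W(x,t)=0\},\qquad\text{for which}\qquad A(t)=\{T<t\}.
\]

Much is known when $f$ is smooth. The classical bounds on the area of the
free boundary come from differentiating \eqref{obstacle}, and so require a
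derivative of $f$ (see \cite{BK}, \cite{C2}). Lipschitz estimates for $T$
go back to Caffarelli \cite{C1} for the Stefan problem and to Monneau
\cite{M} for injection. For Hele-Shaw flow with $f\equiv1$ and a source
term, Collins, Jacobs and Kim \cite{CJK} proved that $T$ is H\"older
continuous, and Collins, Kim and Munoz \cite{CKM} proved that it is
Lipschitz. The form of Schaeffer's conjecture relevant here says that
$\Sigma(t)$ is empty for almost every $t$. For constant $f$ this was proved
by Monneau \cite{M} for $n=2$, by Figalli, Ros-Oton and Serra \cite{FRS}
for $n\le4$, and in the recent preprints \cite{K} and \cite{Six} for $n=5$
and $n=6$. In the plane there are at most countably many singular times
\cite{FZ}.

When $f$ is only continuous, the free boundary need not be a graph even
near a regular point \cite{Bl}. The results that we know of in this range
describe one time at a time, by Reifenberg flatness and the H\"older
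parametrizations which follow from it (see \cite{Bl}, \cite{BH},
\cite{MOR}). We obtain the following results for every $n\ge2$.
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{thmBKM},
$T\in W^{1,q}_{loc}(U)$ for all $q<\infty$. For almost every $t$, the set
$FB(t)$ is rectifiable, $\HH^{n-1}(FB(t))<\infty$, the free boundary
condition in \eqref{classical} holds pointwise $\HH^{n-1}$-almost
everywhere, and $\dim_\HH\Sigma(t)\le n-2$. This is our main result,
Theorem \ref{main}. Apart from the last assertion, it holds for
nondegenerate data of vanishing mean oscillation.
\item There are continuous nondegenerate data with
$\HH^{n-2}(\Sigma(t))>0$ for \emph{every} $t$ in an interval, and with $T$
not locally Lipschitz (Theorem \ref{persist}). So the form of Schaeffer's
conjecture stated above is false for continuous $f$, even in the plane.
The area can also be infinite at an exceptional time (Theorem
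\ref{infarea}).
\item The condition on the oscillation cannot be dropped. There are
nondegenerate data taking only two values for which $\dim_\HH FB(t)>n-1$
for every $t$ in an interval (Theorem \ref{fractal}).
\end{enumerate}

The proof of the Sobolev estimate follows the philosophy of Caffarelli and
Peral \cite{CP}, in that we compare with constant coefficients at every
scale. The difficulty is that $T$ solves no equation to which an energy
estimate could be applied. In its place we use discrete forms of
Hadamard's variational formula and of Rellich's identity, whose use for
harmonic measure goes back to Jerison and Kenig \cite{JK}. Near a planar
front, the first bounds the mean square of the pressure gradient along the
moving boundary, and the second computes its mean. The two values match,
so the gradient is nearly constant.

Section 2 collects elementary properties of local solutions. Section 3
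contains the estimate just described, and in section 4 we deduce the main
theorem. Sections 5 and 6 give the examples with continuous and with
measurable data. Section 7 is an appendix in which we construct the planar
functions needed in section 5.

\section{Local flows and their limits}

In sections 2 to 4 we fix $\mu\in(0,1]$. Constants $c,C$ depend only on
$n$ and $\mu$ unless we say otherwise.

\begin{definition}[Flow]
Let $\Omega$ be a ball, let $b\le\infty$, and let $\mu\le f\le1$ be
measurable. A \emph{flow} on $\Omega\times(-\infty,b)$ is a continuous
function $W\ge0$ which is convex in $t$, vanishes identically for $t$
sufficiently negative, and satisfies $\Delta W=f\chi_{\{W>0\}}$ for each
$t$. We put $A(t):=\{W(\cdot,t)>0\}$ and $T(x):=\sup\{t<b:W(x,t)=0\}$,
and we let $V$ be the left derivative of $W$ in $t$.
\end{definition}

Both $W$ and $V$ are nondecreasing in $t$. If $W$ is a flow, so is
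$r^{-2}W(x_0+rOx,t_0+\tau t)$ for $r,\tau>0$ and $O$ orthogonal.

The solution of \eqref{obstacle} is the least nonnegative supersolution
with the given boundary values. This implies that it is convex in $t$ and
that
\begin{equation}\label{timelip}
0\le W(\cdot,t)-W(\cdot,s)\le(t-s)\max p\qquad(0\le s\le t).
\end{equation}
Continued by zero for $t<0$, it is therefore a flow on $\Omega\times\R$ for
any ball $\Omega\Subset U$ in which $f\ge\mu$. Its arrival time is bounded
on $\Omega$ by \cite[Section 5]{BKM}.

We recall three standard facts (see \cite{C3} for the first two). If
$\vartheta>1$ and $B_{\vartheta r}\subset\Omega$, then Harnack's inequality
and the interior gradient estimate give, at each time,
\begin{equation}\label{harnack}
\sup_{B_r}W+r\sup_{B_r}|\nabla W|\le C_\vartheta\Big(\inf_{B_r}W+r^2\Big).
\end{equation}
If $x\in A(t)$ and $B_r(x)\subset\Omega$, then
\begin{equation}\label{nondeg}
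\sup_{B_r(x)}W(\cdot,t)\ge\frac{\mu r^2}{2n},\qquad
|A(t)\cap B_r(x)|\ge c|B_r|.
\end{equation}
Here the second inequality follows from the first, used with $r/2$, and
\eqref{harnack}. Finally, convexity gives, for $s>0$,
\begin{equation}\label{convex}
sV(x,t)\le W(x,t+s),\qquad W(x,t)\le(t-T(x))_+V(x,t).
\end{equation}

\begin{lemma}[H\"older continuity of $T$]\label{holder}
If $T$ is bounded on $B_{3r}\subset\Omega$, then
$\osc_{B_r}T\le(1-c)\osc_{B_{2r}}T$.
\end{lemma}

\begin{proof}
Let $t_0:=\inf_{B_{2r}}T$ and $\inf_{B_r}T<t<s<\sup_{B_r}T$. Then
$W(\cdot,t_0)=0$ in $B_{2r}$, the set $A(t)$ meets $B_r$, and
$W(\cdot,s)$ has a zero in $B_r$. By \eqref{nondeg}, convexity and
\eqref{harnack},
\[
\frac{s-t_0}{t-t_0}\,cr^2\le\frac{s-t_0}{t-t_0}\sup_{B_{2r}}W(\cdot,t)
\le\sup_{B_{2r}}W(\cdot,s)\le Cr^2 .
\]
Hence $\inf_{B_r}T-t_0\ge c(\sup_{B_r}T-t_0)$, which gives the claim.
\end{proof}

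\begin{lemma}[Planar blowups]\label{blowup}
Suppose that $y$ is a Lebesgue point of $f$ with value $a$, and that $T$
is differentiable at $y$ with gradient $\zeta\ne0$. Then, as $r\to0$,
\[
r^{-2}W(y+rx,T(y)+rt)\longrightarrow\frac{a}{2|\zeta|^2}(t-\zeta\cdot x)_+^2
\]
locally uniformly in $\R^{n+1}$, together with the left derivatives in $t$.
\end{lemma}

\begin{proof}
We have $T(y)<b$ since $\zeta\ne0$. The rescaled arrival times converge
locally uniformly to $\zeta\cdot x$. For fixed $t$, the rescaled functions
thus vanish at a fixed point, and by \eqref{harnack} they are precompact.
Any limit vanishes on $\{\zeta\cdot x>t\}$ and has Laplacian
$a\chi_{\{\zeta\cdot x<t\}}$. It differs from the stated limit by an entire
harmonic function which vanishes on a half-space, so the two agree.
Monotonicity makes the convergence locally uniform in $t$. The derivatives
converge because the functions are convex in $t$ and the limit is $C^1$.
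\end{proof}

\begin{lemma}[Limits with constant coefficient]\label{limit}
Let $W_k$ be flows on $B_2\times\R$ with $0\le T_k\le1$, and suppose that
$f_k$ converges in $L^1(B_2)$ to a constant $a$. Along a subsequence,
$T_k\to T$ locally uniformly, and $W_k\to W$ locally uniformly in
$B_2\times(-\infty,b)$, where $b:=\sup T$. The limit is a flow with
coefficient $a$ and arrival time $T$. Moreover $T$ is $L$-Lipschitz in
$B_{3/2}$, with $L=L(n,\mu)$.
\end{lemma}

\begin{proof}
The $T_k$ are locally equicontinuous by Lemma \ref{holder}. If $t<T(x)$,
then $W_k(x,t)=0$ for large $k$. So \eqref{harnack} and convexity give
compactness for $t<b$. The limit satisfies $\Delta W=a$ where it is
positive. It lies in $W^{2,2}_{loc}$ at each time, so $\Delta W=0$ almost
everywhere on its zero set.

To identify the arrival time, let $T(x)<s<t<b$. In a ball about $x$ we have
$\Delta W(\cdot,s)=\Delta W(\cdot,t)=a$. If $W(x,t)=0$, then the nonnegative
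harmonic function $W(\cdot,t)-W(\cdot,s)$ vanishes in that ball. Since
$W(\cdot,s)\le(s/t)W(\cdot,t)$, so does $W(\cdot,t)$, which is absurd.

For the Lipschitz bound we use Caffarelli's barrier argument \cite{C1}. Let
$t<b\le1$, let $x_0\in A(t)\cap B_{3/2}$, and let $e$ be a unit vector.
The function
\[
h:=LV-\partial_eW-W+\frac a{2n}|x-x_0|^2
\]
is harmonic in $A(t)\cap B_{1/4}(x_0)$, and its lower limit on
$\partial A(t)$ is nonnegative. We have $W\le V$ by \eqref{convex}, and
$|\nabla W|\le C(W/\rho+\rho)$ in $B_{7/4}$ for all $\rho\le1/8$ by
\eqref{harnack}. On $\partial B_{1/4}(x_0)$ this gives
\[
h\ge(L-1-C/\rho)W-C\rho+\frac{\mu}{32n}\ge0,
\]
if we take $\rho$ small and then $L$ large. Thus $h(x_0)\ge0$, and
$|\nabla W|\le LV$ in $B_{3/2}\times(-\infty,b)$. The locally Lipschitz
function $W$ is therefore nondecreasing there in each direction $(e,L)$,
and the bound on $T$ follows.
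\end{proof}

\section{The pressure gradient near a planar front}

As $h\downarrow0$, the quotients $(W(\cdot,t)-W(\cdot,t-h))/h$ increase to
$V(\cdot,t)$. They are continuous, nonnegative, subharmonic and locally
uniformly bounded, hence bounded in $H^1_{loc}$. They are harmonic in
$A(t-h)$ and vanish outside $A(t)$. It follows that $V(\cdot,t)$ belongs to
$H^1_{loc}\cap L^\infty_{loc}$, is weakly subharmonic, and is harmonic in
$A(t)$. Furthermore,
\begin{equation}\label{h10}
\eta V(\cdot,s),\ \ \eta\,\partial_nW(\cdot,s)\ \in H^1_0(A(t))
\qquad\text{for } s\le t,\ \eta\in C_0^\infty(\Omega).
\end{equation}
Indeed, the second function is continuous, lies in $H^1$ and vanishes
outside $A(t)$, and the first is a weak limit of such functions.

\begin{lemma}[Hadamard and Rellich formulas]\label{formulas}
Let $s<t$ and $\eta\in C_0^\infty(\Omega)$. Put $v:=V(\cdot,t)$,
$v':=V(\cdot,s)$, $g:=v-v'$ and $w:=W(\cdot,t)-W(\cdot,s)$. Then
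\begin{align}
\int\eta|\nabla g|^2&=\int\eta|\nabla v'|^2-\int\eta|\nabla v|^2
 -2\int g\,\nabla v\cdot\nabla\eta,\label{had}\\
\int\eta^2g|\nabla v|^2&\le C\int gv^2\big(|\nabla\eta|^2+|\eta\Delta\eta|\big),
 \label{flux}\\
-\int_{A(t)\setminus A(s)}\eta f\,\partial_nv&=\int R(\nabla w,\nabla v),
 \label{rel}
\end{align}
where $R(X,Y):=X_n\,Y\cdot\nabla\eta+Y_n\,X\cdot\nabla\eta-(X\cdot Y)\,\partial_n\eta$.
\end{lemma}

\begin{proof}
By \eqref{h10}, $\int\nabla v\cdot\nabla\varphi=0$ when $\varphi$ is any of
$\eta g$, $\eta^2v^2$, $\eta^2vg$ and $\eta\,\partial_nw$. The first choice,
together with $v'=v-g$, gives \eqref{had}. Since $v'$ is subharmonic, the
second and third give
\begin{align*}
0&\le\frac12\int\nabla g\cdot\nabla(\eta^2v^2)\\
&=-\int\eta^2g|\nabla v|^2-2\int gv\,\nabla v\cdot\nabla(\eta^2)
-\frac12\int gv^2\Delta(\eta^2),
\end{align*}
and \eqref{flux} follows from Young's inequality. Finally,
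\[
-\int\eta\,\Delta w\,\partial_nv
=\int R(\nabla w,\nabla v)-\int\nabla v\cdot\nabla(\eta\,\partial_nw)
\]
holds for smooth functions by two integrations by parts, and so for
$w\in H^2_{loc}$ and $v\in H^1_{loc}$ by density. The last integral vanishes
and $\Delta w=f\chi_{A(t)\setminus A(s)}$, which proves \eqref{rel}.
\end{proof}

Given a partition $t_0<\dots<t_J$, write $V_j:=V(\cdot,t_j)$ and
$g_j:=V_j-V_{j-1}\ge0$, and define
\[
\xi:=-\sum_{j=1}^J\chi_{A(t_j)\setminus A(t_{j-1})}\nabla V_j .
\]
This field stands in for $-\nabla V(x,T(x))$, which is not known to exist.
Since $\nabla V_{j-1}=0$ almost everywhere outside $A(t_{j-1})$, we have
$|\xi|^2\le\sum_j|\nabla g_j|^2$. Summing \eqref{had} gives, for $\eta\ge0$,
\begin{equation}\label{hadsum}
\int\eta|\xi|^2\le\int\eta|\nabla V_0|^2-\int\eta|\nabla V_J|^2
-2\sum_j\int g_j\nabla V_j\cdot\nabla\eta .
\end{equation}

\begin{lemma}[Energy estimates for $\xi$]\label{energy}
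If $B_{2r}\Subset\Omega$ and $m:=\sup_{B_{2r}}V_J$, then
\[
\sum_j\int_{B_{3r/2}}g_j|\nabla V_j|^2\le Cm^3r^{n-2},\qquad
\int_{B_r}|\xi|^2\le Cm^2r^{n-2}.
\]
\end{lemma}

\begin{proof}
Since $\sum_jg_j\le m$, the first bound is the sum of the inequalities
\eqref{flux}. By Cauchy-Schwarz it implies
$\sum_j\int_{B_{3r/2}}g_j|\nabla V_j|\le Cm^2r^{n-1}$. Now use
\eqref{hadsum} with a cutoff supported in $B_{3r/2}$, and Caccioppoli's
inequality for $V_0$.
\end{proof}

\begin{theorem}[Lipschitz bound at most points]\label{flat}
There is a constant $K_0=K_0(n,\mu)$ with the following property. Let $W_k$
be flows on $B_{10}\times\R$ such that $f_k$ converges in $L^1$ to a constant
$a$ and $W_k\to\frac a2(t-x_n)_+^2$ locally uniformly. Then
\[
\Big|\Big\{x\in B_1:\ \osc_{B_r(x)}T_k>K_0r\ \text{ for some } r\le1\Big\}\Big|
\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
By convexity, the pressures $V^k$ converge locally uniformly to
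$V^\infty:=a(t-x_n)_+$. If $v_1,v_2$ are bounded and subharmonic and
$\varphi\ge0$ is a test function, then
\[
\int\varphi|\nabla(v_1-v_2)|^2\le\|v_1-v_2\|_\infty\int(v_1+v_2)\Delta\varphi
+\frac12\int(v_1-v_2)^2\Delta\varphi,
\]
as one sees by mollifying and integrating by parts. Hence
\begin{equation}\label{h1conv}
\nabla V^k(\cdot,t)\to\nabla V^\infty(\cdot,t)\quad\text{in } L^2(B_4),
\text{ uniformly for } |t|\le5 .
\end{equation}
Fix $0\le\eta\in C_0^\infty(B_4)$ with $\eta=1$ on $B_3$. Form $V_j$, $g_j$
and $\xi$ from $W_k$ and a partition of $[-5,5]$. We write $o(1)$ for a
quantity which tends to zero as $k\to\infty$ and the mesh tends to zero,
independently of each other.

\emph{Step 1: The mean square.} Let $0<\eps<1$, and let $k$ be large in terms
of $\eps$. If $x\in B_4$ and $V_j(x)>\eps$, then $V_j$ and
$V^\infty(\cdot,t_j)$ are both positive, hence harmonic, in $B_{\eps/2}(x)$.
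So $|\nabla V_j(x)+ae_n|\le\eps$. On the other hand
$\sum_jg_j\chi_{\{V_j\le\eps\}}\le\eps$, because $V_j$ increases with $j$.
Lemma \ref{energy} and Cauchy-Schwarz now give
\[
\sum_j\int_{B_4}g_j|\nabla V_j+ae_n|\le C\eps+C\sqrt\eps .
\]
We may therefore replace $\nabla V_j$ by $-ae_n$ in the last term of
\eqref{hadsum}. Since $\sum_jg_j\to a(5-x_n)$ on $B_4$, we obtain with
\eqref{h1conv} that
\begin{equation}\label{square}
\int\eta|\xi|^2\le-a^2\int\eta+2a^2\int(5-x_n)\partial_n\eta+o(1)
=a^2\int\eta+o(1).
\end{equation}

\emph{Step 2: The mean.} Sum \eqref{rel}, writing each increment of $W_k$ as
an integral of $V^k$. By \eqref{h1conv},
\begin{align*}
\int\eta f_k\,\xi\cdot e_n
&=\sum_j\int_{t_{j-1}}^{t_j}\!\int R(\nabla V^k(x,s),\nabla V_j(x))\,dx\,ds\\
&=\int_{-5}^5\int_{\{x_n<s\}}a^2\partial_n\eta\,dx\,ds+o(1)
=a^2\int\eta+o(1).
\end{align*}
We may replace $f_k$ by $a$ on the left, by \eqref{square} and the convergence
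of $f_k$ in $L^2$. Expanding the square, we find
$\int\eta|\xi-ae_n|^2=o(1)$.

For each $k$, let $\xi_k$ be a weak limit of $\xi$ in $L^2(B_3)$ along a
sequence of partitions with mesh tending to zero. Then
\begin{equation}\label{strong}
\xi_k\to ae_n\quad\text{in } L^2(B_3).
\end{equation}
Also, for $x\in B_1$, $r\le1$ and any $t<t'$,
\begin{equation}\label{cacc}
\int_{B_{2r}(x)\cap A_k(t)}|\xi_k|^2\le Cr^{n-2}\sup_{B_{4r}(x)}V^k(\cdot,t')^2 .
\end{equation}
Indeed, the left side is zero if $t\le-5$. Otherwise, stop each partition at
its first point $t_j\ge t$, if there is one. Then apply Lemma \ref{energy} and
pass to the weak limit.

\emph{Step 3: Conclusion.} By \eqref{nondeg} there is $\theta=\theta(n,\mu)>0$
such that $|A_k(t)\cap B_{2r}(x)|\ge\theta|B_{2r}|$ whenever $A_k(t)$ meets
$B_r(x)$. Let $E_k$ be the set of points of $B_1$ where the Hardy-Littlewood
maximal function of $\chi_{B_3}|\xi_k-ae_n|^2$ is at most $\theta\mu^2/8$. By
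\eqref{strong}, $|B_1\setminus E_k|\to0$.

Let $x\in E_k$ and $r\le1$, and take
$\inf_{B_r(x)}T_k<t<t'<t''<\sup_{B_r(x)}T_k$. By Chebyshev's inequality,
$|\xi_k|\ge\mu/2$ on a subset of $A_k(t)\cap B_{2r}(x)$ of measure at least
$\theta|B_{2r}|/2$. So \eqref{cacc} gives
$\sup_{B_{4r}(x)}V^k(\cdot,t')\ge cr$. As $W_k(\cdot,t'')$ has a zero in
$B_r(x)$, it follows from \eqref{convex} and \eqref{harnack} that
\[
cr(t''-t')\le\sup_{B_{4r}(x)}W_k(\cdot,t'')\le Cr^2 .
\]
Thus $\osc_{B_r(x)}T_k\le K_0r$.
\end{proof}

\section{Space-time regularity results}

Let $f_B$ denote the average of $f$ over a ball $B$.

\begin{theorem}[Sobolev estimate for $T$]\label{sobolev}
For $1<q<\infty$ there are $\delta>0$ and $C$, depending only on $n$, $\mu$
and $q$, with the following property. Let $W$ be a flow on $B_{2r}\times\R$
with $T$ bounded, and suppose that
\begin{equation}\label{bmo}
\int_B|f-f_B|\le\delta|B|\qquad\text{for every ball } B\subset B_{2r}.
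\end{equation}
Then $T\in W^{1,q}(B_r)$ and
$\|\nabla T\|_{L^q(B_r)}\le Cr^{n/q-1}\osc_{B_{2r}}T$.
\end{theorem}

\begin{proof}
Put $S(x,\rho):=\rho^{-1}\osc_{B_\rho(x)}T$. Let $\Phi(\delta,\rho_0)$ be the
supremum of $\int_{B_1}S(x,\rho)^q\,dx$ over all $\rho\in[\rho_0,1]$ and all
flows on $B_2\times\R$ which satisfy \eqref{bmo} and $0\le T\le1$. It is at
most $|B_1|\rho_0^{-q}$. For such a flow, rescaling gives
\begin{equation}\label{scaled}
\int_{B_r(y)}S(x,\rho)^q\,dx\le\Phi(\delta,\rho_0)\,r^{n-q}
\Big(\osc_{B_{2r}(y)}T\Big)^q
\end{equation}
whenever $B_{2r}(y)\subset B_2$ and $\rho_0\le\rho\le r$. Since $S$ controls
difference quotients, it suffices to find $\delta$ for which
$\Phi(\delta,\rho_0)$ stays bounded as $\rho_0\to0$.

Suppose that there is none. Then we can choose $\rho_{0,k}$ with
$\Phi_k:=\Phi(1/k,\rho_{0,k})\to\infty$, and admissible flows $W_k$ and radii
$\rho_k\ge\rho_{0,k}$ with
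\begin{equation}\label{extremal}
\int_{B_1}S_k(x,\rho_k)^q\,dx\ge\Phi_k/2 .
\end{equation}
Necessarily $\rho_k\to0$. Along a subsequence $f_k$ converges in $L^1$ to a
constant $a$, and we have the limits $W$ and $T$ of Lemma \ref{limit}. With
$d_k:=\sup_{B_{3/2}}|T_k-T|\to0$,
\begin{equation}\label{coarse}
S_k(x,r)\le2L+2d_k/r\qquad(x\in B_1,\ r\le1/2).
\end{equation}
Put $K:=\max(K_0L,2L+2)$, and let
\[
H_k:=\Big\{x\in B_1:\sup_{r\le1/2}S_k(x,r)>K\Big\},\qquad
Z:=\{x\in B_1:\nabla T(x)=0\}.
\]

\emph{Step 1: $|H_k\setminus Z|\to0$ along a subsequence.} We may assume that
$\chi_{H_k}\to\beta$ weak-$*$ in $L^\infty$. Let $y\in B_1$ be a Lebesgue point
of $\beta$ at which $T$ is differentiable with gradient $\zeta\ne0$. Choose $O$
orthogonal with $Oe_n=\zeta/|\zeta|$. If $s_k\to0$ slowly enough, then
$s_k\ge d_k$, the density of $H_k$ in $B_{s_k}(y)$ tends to $\beta(y)$, and by
Lemma \ref{blowup} the flows
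\[
s_k^{-2}W_k\big(y+s_kOx,\;T(y)+s_k|\zeta|t\big)
\]
satisfy the hypotheses of Theorem \ref{flat}. So for all $x\in B_{s_k}(y)$
outside a set of vanishing density, $S_k(x,r)\le K_0|\zeta|\le K$ for every
$r\le s_k$. For $s_k\le r\le1/2$ we have $S_k(x,r)\le K$ by \eqref{coarse}.
Hence $\beta(y)=0$, which proves the claim.

\emph{Step 2: Covering $Z$.} Fix $\eps>0$. By Vitali's theorem, finitely many
disjoint balls $B_{r_i}(y_i)\subset B_1$, with $r_i\le1/4$ and
$\osc_{B_{2r_i}(y_i)}T<\eps r_i$, cover $Z$ up to measure $\eps$. For large
$k$, the same inequalities hold for $T_k$, and $\rho_k\le\min r_i$. By
\eqref{scaled}, these balls contribute at most $\eps^q\Phi_k$ to the integral
in \eqref{extremal}.

\emph{Step 3: The remaining set.} Let $F$ be the compact set
$\overline{B_1}\setminus\bigcup_iB_{r_i}(y_i)$. By Step 1,
$\limsup|H_k\cap F|\le\eps$. Let
\[
F_k:=\{x\in F\cap B_1:S_k(x,\rho_k)>2K\}.
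\]
For $x\in F_k$, let $r(x)$ be the largest number $r=2^j\rho_k\le1/2$, $j\ge0$,
with $S_k(x,r)>2K$. By \eqref{coarse}, $r(x)\le d_k$. So for large $k$,
maximality gives
\[
\osc_{B_{16r(x)}(x)}T_k\le32K\,r(x).
\]
Every $x'\in B_{r(x)}(x)\cap B_1$ has $S_k(x',2r(x))>K$, and so lies in $H_k$.
The balls $B_{r(x)}(x)$ also lie within distance $d_k$ of $F$. Their union
therefore has measure at most $2\eps$ for large $k$. Choose a disjoint
subfamily whose fivefold enlargements cover $F_k$, and apply \eqref{scaled} to
those enlargements. This gives
$\int_{F_k}S_k(x,\rho_k)^q\,dx\le C\eps\Phi_k$, with $C=C(n,\mu,q)$.

Altogether $\Phi_k/2\le(2K)^q|B_1|+(\eps^q+C\eps)\Phi_k$. For small $\eps$ this
contradicts $\Phi_k\to\infty$.
\end{proof}

\begin{theorem}[Regularity of the free boundary in space and time]\label{main}
Let $u_I$ be continuous and nondegenerate.
\begin{enumerate}
\item[(a)] $T\in W^{1,q}_{loc}(U)$ for every $q<\infty$.
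\item[(b)] For almost every $t$, the set $FB(t)$ is countably
$\HH^{n-1}$-rectifiable and has finite $\HH^{n-1}$ measure. In fact
$\int_{t_1}^{t_2}\HH^{n-1}(FB(t))\,dt<\infty$ for $0<t_1<t_2<\infty$.
\item[(c)] For almost every $t$ and $\HH^{n-1}$-almost every $y\in FB(t)$, the
function $T$ is differentiable at $y$ with gradient $\zeta\ne0$, and
\[
V(y+x,t+s)=\frac{1-u_I(y)}{|\zeta|^2}\,(s-\zeta\cdot x)_++o(|x|+|s|).
\]
\item[(d)] For almost every $t$, $\dim_\HH\Sigma(t)\le n-2$.
\end{enumerate}
\end{theorem}

The normal speed at $y$ is $1/|\zeta|$, so (c) is the free boundary condition
in \eqref{classical}.

\begin{proof}
Theorem \ref{sobolev} applies on small balls and gives (a). The function $T$
is continuous by Lemma \ref{holder}. Hence it is locally H\"older continuous
with every exponent less than one, it is differentiable almost everywhere, and
$FB(t)\subset\{T=t\}$. The set $K:=\{t_1\le T\le t_2\}$ is compact in $U$,
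since $W(\cdot,t_1)>0$ near $\partial D$ and each $A(t)$ is bounded.

By \cite{MSZ}, almost every level set of a continuous function
$T\in W^{1,1}_{loc}$ is countably $\HH^{n-1}$-rectifiable, and
\[
\int_E|\nabla T|\,dx=\int\HH^{n-1}(E\cap\{T=t\})\,dt
\]
for every measurable $E$. Take $E$ to be the set where the hypotheses of Lemma
\ref{blowup} fail. The left side is then zero. So for almost every $t$ the lemma
applies at $\HH^{n-1}$-almost every point of $\{T=t\}$, and these points lie in
$FB(t)$. This proves (c), and the choice $E=K$ proves (b).

For (d), put $\Sigma:=\bigcup_{t_1\le t\le t_2}\Sigma(t)\subset K$, and let $r$
be small. Given finitely many points of $\Sigma\cap B_r(x)$, let $y$ be one at
which $T$ is least. All of them lie in $B_{2r}(y)\setminus A(T(y))$, and so, by
Theorem \ref{thmBKM}, in a closed slab of width $2r\sigma(2r)$. By compactness,
one such slab contains all of $\Sigma\cap B_r(x)$.

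Thus for each $\theta\in(0,1)$ and all $r$ small in terms of $\theta$, the set
$\Sigma\cap B_r(x)$ is covered by $C(n)\theta^{1-n}$ balls of radius $\theta r$.
Given $\eps>0$, we iterate this with $\theta$ small and cover $\Sigma$ by
$C_\eps\rho^{1-n-\eps}$ balls of radius $\rho$, for every small $\rho$. On each
of them $T$ oscillates by at most $C_\eps\rho^{1-\eps}$. The number $N_\rho(t)$
of these balls which meet $\{T=t\}$ therefore satisfies
$\int N_\rho(t)\,dt\le C_\eps\rho^{2-n-2\eps}$. By Fatou's lemma,
$\HH^{n-2+2\eps}(\Sigma(t))<\infty$ for almost every $t\in[t_1,t_2]$.
\end{proof}

\begin{remark}[Weaker assumptions]\label{weaker}
In (a), (b) and (c), continuity was used only to verify \eqref{bmo}. So these
statements hold for nondegenerate $u_I\in VMO$. Taking $q=n+1$, we see that (b)
and (c) hold for every measurable $u_I$ with $0\le u_I\le\lambda_0$, where
$\lambda_0=\lambda_0(n)>0$. If $u_I$ is continuous but degenerate, then (a), (b)
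and (c) hold locally in the open set $U\cap\{u_I<1\}$.
\end{remark}

\section{Counter-example to regularity at almost every time}

In this section $z=(z_1,z_2)$ is a point of the plane, $P(z):=z_2^2/2$, and
constants $C$ depend only on $n$. A \emph{framed disc} is a disc $E$ together
with a similarity $\Theta_Ez=y+rOz$ of $B_1$ onto $E$. For a function $w$ on $E$
we write
\[
[w]_E:=r^{-2}\,w\circ\Theta_E .
\]
Our building block is a function whose Laplacian is nearly constant, but whose
zero set is so long that the pressure must be weak along much of it. The
following lemma is proved in the appendix.

\begin{lemma}[The model]\label{model}
For every $\eps\in(0,1)$ there are a smooth function $\Psi\ge0$ on $\R^2$,
disjoint framed discs $E^1,\dots,E^N\Subset B_{1/4}$ of a common radius
$s\le\eps$, a nonempty compact set $Z\subset B_{1/4}$ disjoint from these discs,
and numbers $\kappa\in(0,\eps]$ and $\gamma>0$, such that the following hold.
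\begin{enumerate}
\item[(i)] $\Psi-P\in C_0^\infty(B_{1/4})$, $|\Delta\Psi-1|\le\eps$, $\Psi=0$ on
$Z$, and $[\Psi]_{E^j}=P+\kappa$ for every $j$.
\item[(ii)] If $v\le1$ is continuous and subharmonic in $B_{1/2}$ and $v\le0$ on
$Z$, then $v\le\gamma$ on every $E^j$.
\item[(iii)] $Ns^2\ge4\gamma$ and $s\ge4\gamma$.
\end{enumerate}
\end{lemma}

Note that (i) implies $\|\Psi-P\|_{C^1}\le C\eps$. As in Schaeffer's examples
\cite{S}, we will prescribe the solution and read off the data. Here this must
be done for many times at once, with a single $f$.

\begin{theorem}[Persistent singularities]\label{persist}
For every $n\ge2$ there are smooth $D$ and $p$, continuous data
$0\le u_I\le3/4$, and an interval $J$ of positive length, such that $\Sigma(t)$
contains an $(n-2)$-dimensional sphere for every $t\in J$. (For $n=2$ this
means two points.) For these data, $T$ is not locally Lipschitz in $U$.
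\end{theorem}

\begin{proof}
We use functions of $z=(|x'|,x_n)$, where $x=(x',x_n)$. On them the Laplacian of
$\R^n$ acts as $\LL:=\Delta_z+(n-2)z_1^{-1}\partial_1$. Let $\eps_0$ and
$r_0\le1/4$ be small. Let $E_0$ be the disc of radius $r_0$ about $(1,0)$, framed
with $O=I$, and put
\[
D:=\{x:\ r_0<|z-(1,0)|<2r_0\},\qquad p:=P+\eps_0r_0^2\le1 .
\]
The problem in $E_0$ is independent of the problem in the rest of $U$. We will
construct a continuous $f$ on $E_0$, equal to $1$ near $\partial E_0$, with
$|f-1|\le1/2$. At the end we halve $f$ and $p$, which halves $W$. We then extend
$f$ continuously with values in $[1/4,1]$ and with $f=1$ far away.

\emph{Step 1: The tree.} Let $\eps_g$, $g\ge0$, be a nonincreasing sequence
tending to zero, and set $\eps_{-1}:=\eps_0$. Fix one model for each value of
$\eps$, and attach the index $g$ to the model for $\eps_g$. Starting from $r_0$,
$\tau_0:=r_0^3$ and $m_0:=1$, define
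\[
r_{g+1}:=s_gr_g,\qquad\tau_{g+1}:=\frac{\tau_g}{N_g},\qquad
m_{g+1}:=2\gamma_gm_g,\qquad\beta_g:=\frac{m_g\tau_g}{r_g^2}.
\]
Since $\beta_{g+1}/\beta_g=2\gamma_g/(N_gs_g^2)$, property (iii) shows that
\begin{equation}\label{decay}
r_g\le2^{-g}r_0,\qquad\beta_g\le2^{-g}r_0,\qquad r_g/m_g\ge2^gr_0,
\end{equation}
whatever the sequence $\eps_g$ is. Let $C_*=C_*(n)$ be large. We fix
$\eps_0=\eps_0(n)$ small, then take $r_0$ small, and then let $\eps_g$ tend to
zero while remaining constant over sufficiently long stretches. By
\eqref{decay}, we can arrange in this way that
\begin{equation}\label{small}
C_*(r_g+\beta_g)\le\min(\gamma_g,\kappa_gs_g^2)\qquad\text{for all } g .
\end{equation}

A \emph{node} of generation $g$ is a pair $(E,t)$, where $E$ is a framed disc of
radius $r_g$. The root is $(E_0,1)$. The children of $(E,t)$ are
\[
\big(\Theta_E(E_g^j),\ t-(j-1)\tau_{g+1}\big),\qquad j=1,\dots,N_g,
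\]
with the composed frames. We call $[t-\tau_g,t]$ the interval of the node. It is
the union of the intervals of its children. Let $J:=[1-\tau_0,1]$.

\emph{Step 2: Treating a node.} Fix $G$. List the nodes of generation at most
$G$ by decreasing time, breaking ties by increasing generation. Each node then
precedes its descendants. Starting from $f\equiv1$, we treat the nodes in this
order, and $W$ always denotes the solution for the current $f$. We will show in
Step 4 that when a node $(E,t)$ of generation $g$ is reached,
\begin{equation}\label{ready}
w:=[W(\cdot,t)]_E\ \text{ is positive in } B_1,\qquad
\|w-P\|_{C^3(B_{3/4})}\le2\eps_{g-1}.
\end{equation}
This holds at the root, where $w=P+\eps_0$.

Fix a cutoff $0\le\eta\le1$ in $C_0^\infty(B_{3/4})$ with $\eta=1$ on $B_{1/2}$.
Let $\phi$ be the function supported in $E$ with $[\phi]_E=\eta(\Psi_g-w)$. To
treat the node is to replace $f$ by $f+\LL\phi$. We have
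\[
[W(\cdot,t)+\phi]_E=\eta\Psi_g+(1-\eta)w=\Psi_g+(1-\eta)(w-P)\ge0 .
\]
Since $W(\cdot,t)>0$ in $E$, the new $f$ equals $\LL(W(\cdot,t)+\phi)$ there. In
the coordinates of $E$, the operator $\LL$ becomes $\Delta+\mathbf b\cdot\nabla$
with $|\mathbf b|\le Cr_g$. So by \eqref{small} and \eqref{ready}, the new $f$
satisfies
\begin{equation}\label{fclose}
|f-1|\le C\eps_{g-1}\le1/2\qquad\text{in }\Theta_E(B_{3/4}),
\end{equation}
and $f$ is unchanged elsewhere.

For every $t'\ge t$ we have $W(\cdot,t')\ge W(\cdot,t)>0$ in $E$. Hence
$W(\cdot,t')+\phi$ is nonnegative and solves the new obstacle problem, and by
uniqueness it is the new solution at time $t'$. All nodes listed after $(E,t)$
have time at most $t$, and those whose discs meet $E$ are its descendants. We
conclude:
\begin{quote}
$(*)$ Once $(E,t)$ has been treated, $W(\cdot,t)$ changes in $E$ only by the
addition of the functions $\phi$ of its descendants. In particular, it vanishes
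on $\Theta_E(Z_g)$ at all later stages.
\end{quote}

\emph{Step 3: The pressure.} We claim that at every stage at which the ancestors
of a node $(E,t)$ of generation $g$ have been treated,
\begin{equation}\label{pressure}
0\le W(\cdot,t'')-W(\cdot,t')\le m_g(t''-t')\quad\text{in } E,
\qquad 0\le t'<t''\le t .
\end{equation}
At the root this is \eqref{timelip}. Suppose that it holds for a treated node
$(E,t)$, and put
\[
v:=\frac{W(\cdot,t'')-W(\cdot,t')}{m_g(t''-t')}\circ\Theta_E .
\]
Then $0\le v\le1$ and $\Delta v+\mathbf b\cdot\nabla v\ge0$ in $B_1$, and $v=0$ on
$Z_g$ by $(*)$. Caccioppoli's inequality gives
$\|\nabla v\|_{L^2(B_{1/2})}\le C$. As we are in the plane, the solution of
$\Delta h=\mathbf b\cdot\nabla v$ in $B_{1/2}$ with zero boundary values is
continuous, and $|h|\le Cr_g$. Property (ii), applied to $v+h-\sup|h|$, gives
$v\le\gamma_g+Cr_g\le2\gamma_g$ on each $E_g^j$. This proves \eqref{pressure} for
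the children.

\emph{Step 4: Proof of \eqref{ready}.} Suppose that the construction has reached
a child $(E',t')$ of a node $(E,t)$ of generation $g$. By $(*)$ and (i), we still
have $[W(\cdot,t)]_{E'}=P+\kappa_g$. By \eqref{pressure} for the parent and by
\eqref{small},
\[
0\le[W(\cdot,t)-W(\cdot,t')]_{E'}\le\beta_g/s_g^2\le\kappa_g/C_* .
\]
Thus $W(\cdot,t')>0$ in $E'$, and $\LL(W(\cdot,t)-W(\cdot,t'))=0$ there. Interior
estimates bound the rescaled difference by $\kappa_g$ in $C^3(B_{3/4})$, if $C_*$
is large. This is \eqref{ready} for the child. So the construction can be
completed, and we call the final coefficient $f^G$.

\emph{Step 5: The limit $G\to\infty$.} For $g<G$, let $f^G_g$ be $1$ plus the sum
of the terms $\LL\phi$ of generations at most $g$. By \eqref{ready}, its Lipschitz
constant is bounded independently of $G$. The difference $f^G-f^G_g$ is supported
in the discs of generation $g+1$, where both functions are within $C\eps_{g-1}$ of
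$1$ by \eqref{fclose}. The family $f^G$ is therefore equicontinuous. A
subsequence converges uniformly to a continuous $f$, and the corresponding
solutions converge uniformly by the comparison principle.

The tree does not depend on $G$. So for every node $(E,t)$, the limit $W$
satisfies \eqref{pressure} and $W(\cdot,t)=0$ on $\Theta_E(Z_g)$. Moreover,
\begin{equation}\label{thin}
\big|[W(\cdot,t')]_E-P\big|\le C\eps_g\quad\text{in } B_{1/2},\qquad
t-\tau_g\le t'\le t .
\end{equation}
Indeed, for each $G$ there are three errors. The model differs from $P$ by at most
$C\eps_g$. The descendants contribute at most
$Cr_g^{-2}\sum_{i>g}r_i^2\le Cs_g^2$, by $(*)$. The change from $t$ to $t'$
contributes at most $\beta_g$.

Given $t'\in J$, choose a chain of nodes, each a child of the one before, whose
intervals all contain $t'$. Their discs shrink to a point $z_*$, which lies in
$\Theta_E(B_{1/4})$ for each of them. By \eqref{thin}, $W(z_*,t')=0$, and the zero
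set of $W(\cdot,t')$ in $B_{r_g/4}(z_*)$ lies in a strip of width
$C\sqrt{\eps_g}\,r_g$. So if $(|x'|,x_n)=z_*$, then $x\notin A(t')$, while the
density of $A(t')$ in $B_{r_g/4}(x)$ tends to one. All these points belong to
$\Sigma(t')$.

Finally, let $(E,t)$ be a node of large generation $g$. We have $T\ge t$ on
$\Theta_E(Z_g)$. At the point $\Theta_E(0,1/3)$ we have $W(\cdot,t)\ge r_g^2/20$ by
\eqref{thin}, and so $t-T\ge r_g^2/(20m_g)$ by \eqref{pressure}. Thus
$r_g^{-1}\osc_ET\to\infty$ by \eqref{decay}.
\end{proof}

\begin{theorem}[Infinite area at one time]\label{infarea}
For every $n\ge2$ there are continuous nondegenerate data with
$\HH^{n-1}(FB(1))=\infty$.
\end{theorem}

\begin{proof}
Keep $D$, $p$ and $E_0$ as above. In $\Theta_{E_0}(B_{1/2})$ choose disjoint discs
$F_i$, of radii $\rho_i$, which are centered on $\{z_2=0\}$, framed with $O=I$, and
converge to a point. Let $\psi_i$ be given by Lemma \ref{long} of the appendix with
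$\eps=2^{-i}\eps_0$ and $\Lambda=1/\rho_i$. Define $w$ by $[w]_{F_i}=\psi_i$ in these
discs, and by $[w]_{E_0}=P+\eps_0(1-\eta)$ elsewhere. Then $f:=\LL w$ is continuous,
and $|f-1|\le1/2$ if $\eps_0$ and $r_0$ are small. For this coefficient
$w=W(\cdot,1)$. Its zero set has no interior, and so consists of free boundary
points. It contains segments of total length at least $2$ in each $F_i$. Now halve
and extend the data as before.
\end{proof}

\begin{remark}[The modulus of continuity]
The data constructed here have a very weak modulus of continuity. We have not
determined which moduli exclude these examples.
\end{remark}

\section{Counter-example for measurable data}

Let $M$ be a large multiple of $8$, and put $\mu:=M^{-2}$. Constants in this
section depend only on $n$. To a cube $Q=y+\ell[0,1]^n$ we associate its
\emph{island} $y+\ell[\frac15,\frac25]^n$ and its \emph{core}
$y+\ell[\frac35,\frac45]^n$. The \emph{children} of $Q$ are the $M^n$ cubes of side
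$\ell/(5M)$ into which the core is divided. Fix a cube $Q_0$ whose concentric
double $2Q_0$ lies in $U$, and call $Q_0$ and its descendants \emph{cells}. Let
$f:=1$ outside $2Q_0$ and on the islands of all cells, and let $f:=\mu$ elsewhere.

Fix $t$ and write $w:=W(\cdot,t)$. For a cell $Q$ of side $\ell$, put
\[
\theta(Q):=\ell^{-2}\max_Qw=\ell^{-2}\max_{\partial Q}w .
\]
The two maxima agree because $w$ is subharmonic. In the maximum norm, every island
is at distance at least $\ell/5$ from $\partial Q$. So $0\le\Delta w\le\mu$ in that
neighborhood of the connected set $\partial Q$, and Harnack's inequality gives
\begin{equation}\label{shell}
C_0^{-1}\theta(Q)-\mu\le\ell^{-2}w(x)\le C_0(\theta(Q)+\mu)
\quad\text{if }\operatorname{dist}(x,\partial Q)\le\ell/10 .
\end{equation}
Put $c_1:=5^{-n}/(3200n)$. We call $Q$ \emph{active} if
$M^{-1/2}\le\theta(Q)\le c_1$.

\begin{lemma}[Branching]\label{branch}
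If $M$ is large, then every active cell has at least $cM^{n-1}\log M$ active
children.
\end{lemma}

\begin{proof}
We show that $\theta$ is large at the top of the core, is small in its middle, and
cannot change quickly in between.

First rescale so that the active cell is $[0,1]^n$. Let $Q'$ be a child whose upper
face has center $(x',4/5)$, and let $\ell':=1/(5M)$. In the ball of radius $1/10$
about $(x',9/10)$, the function $w$ differs by at most $\mu$ from a nonnegative
harmonic function. At the center of that ball $w\ge cM^{-1/2}$, by \eqref{shell}.
Poisson's formula then gives
\[
w(x',4/5+\ell'/10)\ge c\ell'M^{-1/2}-\mu\ge cM^{-3/2}.
\]
By \eqref{shell} for $Q'$, we get $\theta(Q')\ge cM^{1/2}>c_1$.

Next rescale so that the core is $[0,M]^n$. In the core, $w\le25c_1M^2$ and
$f\ge\chi_I$, where $I:=\mathbb Z^n+[\frac15,\frac25]^n$. Let $\phi\ge0$ be a fixed
periodic solution of $\Delta\phi=\chi_I-5^{-n}$, and put
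\[
\psi_y(x):=\phi(x)+\frac{5^{-n}}{2n}|x-y|^2 .
\]
For $0<\gamma\le1$, the function $\gamma\psi_y$ is nonnegative and satisfies
$\Delta(\gamma\psi_y)\le f$ in the core. So if it lies above $w$ on the boundary of
a ball in the core, then it does so inside. On $\partial B_{M/8}(y)$ we have
$\psi_y\ge25c_1M^2$. The choice $\gamma=1$ gives $w(y)\le\max\phi$ for
$y\in[M/8,7M/8]^n$. The choice $\gamma=\max\phi/(25c_1M^2)$ then gives
$w\le CM^{-2}$ on $[M/4,3M/4]^n$. The children in this last cube therefore have
$\theta<M^{-1/2}$.

If two children $Q'$ and $Q''$ share a face and $\theta(Q')\ge M^{-1/2}$, then
\eqref{shell} gives $\theta(Q'')\ge\theta(Q')/(2C_0)$. Descend one of the
$(M/2)^{n-1}$ vertical columns of children which pass through $[M/4,3M/4]^n$. Along
it $\theta$ goes from above $c_1$ to below $M^{-1/2}$, and until then it drops by a
factor of at most $2C_0$ at each step. So the column contains at least
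$\log(c_1M^{1/2})/\log(2C_0)-1$ active children.
\end{proof}

\begin{theorem}[Fractal free boundaries]\label{fractal}
For every $n\ge2$ there are $\lambda<1$ and $d>n-1$ with the following property.
For any $D$ and $p$ there are data $u_I$ with values in $\{0,\lambda\}$, and an
interval $J$ of positive length, such that $\dim_\HH FB(t)\ge d$ for every
$t\in J$.
\end{theorem}

\begin{proof}
By Lemma \ref{branch} we can fix $M$ and an integer $N>(5M)^{n-1}$ such that every
active cell has at least $N$ active children. Put $u_I:=1-f$, $\lambda:=1-M^{-2}$
and $d:=\log N/\log(5M)$. As a function of $t$, the number $\theta(Q_0)$ is
continuous and convex, vanishes at $t=0$, and is eventually positive. Hence $Q_0$
is active for all $t$ in an interval $J$ of positive length.

Fix $t\in J$. Select $N$ active children of $Q_0$, then $N$ active children of each
of these, and so on. Let $X$ be the set of points which lie in a selected cell of
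every generation. On an active cell of side $\ell$, the function $w$ is at most
$c_1\ell^2$ and is not identically zero. Therefore $X\subset FB(t)$. Give mass
$N^{-g}$ to each selected cell of generation $g$. The resulting probability measure
on $X$ gives mass $O(r^d)$ to every ball of radius $r$, and so $\dim_\HH X\ge d$.
\end{proof}

By Remark \ref{weaker}, the number $\lambda$ in this theorem cannot be taken small.

\section{Appendix}

We now construct the planar functions used in section 5. The first is built like
a snowflake curve.

\begin{lemma}[Long zero sets]\label{long}
For all $\eps,\Lambda>0$ there are a smooth function $\psi\ge0$ on $\R^2$, and $N$
disjoint framed discs $E\Subset B_1$ of a common radius $s\le\eps$, such that
\[
\psi-P\in C_0^\infty(B_1),\qquad|\Delta\psi-1|\le\eps,\qquad
[\psi]_E=P\ \text{ for each } E,\qquad Ns\ge\Lambda .
\]
\end{lemma}

\begin{proof}
It is enough to obtain the first three properties with $s<1<Ns$. Indeed, we can
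then replace $P$ by $\psi$ in the coordinates of each disc, and repeat. This
preserves the bound on the Laplacian, and it turns $(N,s)$ into $(N^i,s^i)$.

Take $\varphi\in C_0^\infty(B_1)$ with $\varphi(0)\ne0$, and put
\[
F:=z_2-\alpha\varphi,\qquad\psi_0:=\frac{F^2}{2|\nabla F|^2}.
\]
For small $\alpha>0$ we have $|\Delta\psi_0-1|\le\eps/2$, and
$\Gamma:=\{F=0\}\cap B_1$ is a smooth graph from $(-1,0)$ to $(1,0)$. It is not
straight, so its length $\ell$ exceeds $2$. Fix $\vartheta<1$ with
$\vartheta\ell>2$.

For small $\rho$ there are $N$ disjoint discs $B_\rho(y_j)\Subset B_1$ centered on
$\Gamma$, with $N\rho\to\ell/2$ as $\rho\to0$. The second order Taylor polynomial of
$\psi_0$ at $y_j$ is $P_j:=\frac12(\nu_j\cdot(z-y_j))^2$, where $\nu_j$ is a unit
normal to $\Gamma$. In $B_\rho(y_j)$ replace $\psi_0$ by
$\eta_jP_j+(1-\eta_j)\psi_0$, where $0\le\eta_j\le1$ is a rescaling of a fixed
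cutoff, supported in that disc and equal to $1$ on $B_{\vartheta\rho}(y_j)$. The
result is nonnegative, and the Laplacian changes by $O(\rho)$. For small $\rho$,
the discs $B_{\vartheta\rho}(y_j)$, framed so that $Oe_2=\nu_j$, have the required
properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
Apply Lemma \ref{long} with $\eps/2$ and a large absolute constant $\Lambda$, and
replace $\psi(z)$ by $\psi(4z)/16$. We obtain $N'$ disjoint framed discs
$F^j\Subset B_{1/4}$. Call their radius $4s$, so that $N's\ge\Lambda/16$. Take
$0\le\varphi\in C_0^\infty(B_{1/2})$ with $\varphi=1$ on $B_{1/4}$. Define $\Psi$ by
$[\Psi]_{F^j}=P+\kappa\varphi/16$ in these discs and by $\Psi=\psi$ elsewhere. Put
\[
E^j:=\Theta_{F^j}(B_{1/4}),\qquad
Z^j:=\Theta_{F^j}\big([\tfrac12,\tfrac34]\times\{0\}\big),\qquad
Z:=\bigcup_jZ^j,
\]
and frame $E^j$ with the same matrix $O$ as $F^j$. Then (i) holds if $\kappa$ is
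small.

Let $\bar v$ be harmonic in $B_{1/2}\setminus Z$, equal to $1$ on
$\partial B_{1/2}$ and to $0$ on $Z$. It is continuous and subharmonic in
$B_{1/2}$, and it lies above every function $v$ as in (ii). The measure
$\omega:=\Delta\bar v$ is carried by $Z\subset B_{1/4}$. Testing with a fixed cutoff
gives $\omega(Z)\le C$, where $C$ is absolute.

In $F^j$ write $\bar v=h-G$, where $h\ge\bar v\ge0$ is harmonic and $G$ is the Green
potential of $\omega|_{Z^j}$. The Green function of $F^j$ is at most
$(2\pi)^{-1}\log(8s/|z-z'|)$, and $Z^j$ is a segment of length $s$. So the average
of $G$ over $Z^j$ is at most $C\omega(Z^j)$. Since $h=G$ on $Z^j$, Harnack's
inequality gives
\[
\bar v\le h\le C\omega(Z^j)\qquad\text{on } E^j .
\]
We keep only the discs $E^j$ with $\omega(Z^j)\le2\omega(Z)/N'$. Their number $N$ is
at least $N'/2$, and (ii) holds for them with $\gamma=C/N'$. Finally,
\[
\frac{Ns^2}{\gamma}\ge\frac{(N's)^2}{2C},\qquad\frac s\gamma=\frac{N's}{C},
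\]
and both are at least $4$ when $\Lambda$ is large.
\end{proof}

\end{document}
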